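# Exact Continuum Limit of Ion-Sputtered Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a surface eroded by individual ion impacts converges to a solution of the noisy anisotropic Kuramoto–Sivashinsky equation in 2+1 dimensions when the ripple wavelength is large compared with the collision cascade. The craters may be random and may depend nonlocally and nonlinearly on the surface. None of their properties is tuned. For Sigmund's model with an arbitrary axially symmetric cascade, the surface tensions and the nonlinearities obey the same exact sum rule. It implies that, for every Gaussian cascade deeper than it is wide, the region once expected to be logarithmically rough has unstable cancellation modes throughout.

PACS numbers: 79.20.Rf, 68.35.Ct, 05.40.-a

---

A solid exposed to a broad ion beam may develop periodic ripples [1] or become self-affine [2]. Both outcomes are commonly described by the noisy anisotropic Kuramoto–Sivashinsky (KS) equation

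$$
\partial_t h=\nu_x\partial_x^2h+\nu_y\partial_y^2h+\tfrac{\lambda_x}{2}(\partial_xh)^2+\tfrac{\lambda_y}{2}(\partial_yh)^2-K\nabla^4h+\eta ,\tag{1}
$$

where $\eta$ is white noise with covariance $2D\,\delta(x-x')\delta(t-t')$. Cuerno and Barabási [3] obtained (1) from Sigmund's theory of sputtering [4], extending the linear theory of Bradley and Harper [5]. They expanded the mean erosion velocity of a Gaussian cascade, truncated the expansion, and added the noise by hand. From the signs of the coefficients they proposed a phase diagram with Kardar–Parisi–Zhang (KPZ) and logarithmic scaling.

The expansion has since been carried to asymmetric Gaussians and higher orders [6], and to other energy distributions [7]. Crater function theory [8,9] expresses the coefficients through moments of the average crater, and a lattice model of erosion has been related to the KS equation in 1+1 dimensions [10]. These derivations are formal, and their validity is not obvious. The slope inside a fresh crater does not tend to zero, each crater depends on the previous ones, and the mean square slope predicted by (1) is infinite. Rigorous limits of this type are known for the KPZ equation in 1+1 dimensions, with Gaussian or Poisson forcing and a weak nonlinearity [11]. We know of none for Sigmund's model or for crater function theory.

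In this paper we prove that (1), noise included, is the exact limit of the ion-by-ion dynamics at low flux or high temperature (Result 1). We show that for shallow craters shadowing does not occur in this limit (Result 2). We then compute the coefficients for an arbitrary cascade (Result 3) and use them to revise the phase diagram (Result 4). The proof uses the decomposition of Da Prato and Debussche [12] and, like the second paper in [11], a variance inequality for Poisson processes.

We measure lengths in units of the cascade size and choose the time $\tau$ so that the flux is one. The height $H(X,\tau)$ is periodic in $X\in\mathbb R^2$. Between impacts it obeys $\partial_\tau H=-K\nabla^4H$, as in [3]. The impacts form a Poisson process of intensity $dX_0\,d\tau\,P(d\omega)$, where $P$ is a finite measure on the internal variables of an impact. An impact at $X_0$ lowers the surface at $X$ by

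$$\Phi_\omega[\nabla H(X_0+\cdot)](X-X_0),$$

summed over periodic images. Thus $\Phi_\omega[u]$ is the crater dug in a surface whose slope field, seen from the impact point, is $u$. It may take both signs, which allows for mass redistribution. The mean erosion rate at the origin is

$$V[u]=\int P(d\omega)\int dX_0\;\Phi_\omega[u(X_0+\cdot)](-X_0).$$

Let $\varrho$ be a probability measure on $\mathbb R^2$ with all moments finite, and let $|u|_p$ be the norm of $L^p(\varrho)$. For bounded continuous gradient fields we assume:

(a) $|\Phi_\omega[u](X)|\le Ce^{-|X|/C}$.

(b) $\int P(d\omega)\int dX\,|\Phi_\omega[u]-\Phi_\omega[0]|\le C|u|_2$.

(c) $V$ is $C^2$ on finite-dimensional subspaces, with $|V'[0]v|\le C|v|_2$, $\;|V''[u](v,v')|\le C|v|_2|v'|_2$, and

$$|(V''[u]-V''[0])(v,v')|\le C|u|_2^{1/2}|v|_2|v'|_4 .$$

Sigmund's model is of this form. Let the beam travel along $(s,0,-c)$, with $s=\sin\theta$ and $c=\cos\theta$. Let $E(X,z)$ be the possibly random deposited energy, in units of eroded depth. We suppose that $E$ and its derivatives up to order four are bounded by $\alpha e^{-|X|/C_0}$. Then

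$$
\Phi_\omega[u](X)=\mathbf 1\{\omega_0<f(u(0))\}\;n(u(X))\;E\Big(X,\int_0^1X\cdot u(\vartheta X)\,d\vartheta\Big).\tag{2}
$$

Here $\omega=(\omega_0,E)$, and $\omega_0\in[0,2]$ carries Lebesgue measure. The factor $f(p)=c+sp_1$ is the local flux, and $n(p)=\sqrt{1+|p|^2}$ converts normal erosion into vertical erosion. Shadowing begins at slope $\cot\theta$. We therefore keep these formulas for $|p|\le p_0<\cot\theta$, and continue them smoothly to functions that are constant at large $|p|$, with $0\le f\le2$. Result 2 will remove this modification.

To check the assumptions, let $\varrho$ be the normalized sum of a point mass at $0$, the measure $e^{-|X|/2C_0}dX$, and the average of the latter over the contractions $X\to\vartheta X$. Then (a) is immediate. Condition (b) follows from the mean value theorem, since the two indicators differ on a set of $\omega_0$ of measure at most $C|u(0)|$. With $\bar E$ the mean of $E$,

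$$
V[u]=\int f(u(-X))\,n(u(0))\,\bar E\Big(X,\int_0^1X\cdot u(-\vartheta X)\,d\vartheta\Big)dX.\tag{3}
$$

Put $\tilde u(X)=|u(0)|+|u(-X)|+\int_0^1|u(-\vartheta X)|d\vartheta$. Then $|V''[u](v,v')|\le C\int e^{-|X|/2C_0}\tilde v\tilde v'\,dX$. For $V''[u]-V''[0]$ the integrand gains a factor $\min(1,\tilde u)\le\tilde u^{1/2}$. Hölder's inequality with exponents $(4,2,4)$ gives (c).

We return to a general rule. For constant vectors $p$ and symmetric matrices $B$, define

$$
\begin{gathered}
v_0=V[0],\qquad \gamma\cdot p=-V'[0]p,\qquad \nu:B=-V'[0](BX),\\
\lambda(p,p)=-V''[0](p,p),\qquad 2D=\int P(d\omega)\Big(\int\Phi_\omega[0]\,dX\Big)^2,
\end{gathered}\tag{4}
$$

where $V'[0]$ is extended by continuity. Seen from $X_0$, the field $BX$ has slope $BX_0$ and curvature $B$. For craters depending smoothly on the surface, these give the two terms in the formula of Harrison and Bradley for $\nu$ [9].

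Now set $K=\varepsilon^{-2}$, so that the ripple wavelength is of order $1/\varepsilon$. Take the period to be $L/\varepsilon$ and $H(X,0)=h_0(\varepsilon X)$, with $h_0$ smooth. Write $l=\ln(1/\varepsilon)$ and

$$h_\varepsilon(x,t)=H(\varepsilon^{-1}x-\varepsilon^{-2}\gamma t,\;\varepsilon^{-2}t)+\varepsilon^{-2}v_0t-c_\varepsilon(t).$$

*Result 1 —* Assume (a)–(c). Let $h$ be the solution, defined below, of

$$
\partial_th=\nu:\nabla^2h+\tfrac12\lambda(\nabla h,\nabla h)-\nabla^4h+\eta,\qquad h(0)=h_0,\tag{5}
$$

on the torus of side $L$. Here $\nabla^2h$ is the Hessian. Let $T_*\in(0,\infty]$ be the lifetime of $h$. There are deterministic shifts

$$
c_\varepsilon(t)=\frac{D\operatorname{tr}\lambda}{8\pi}\,t\,l+O(l^{3/4})\tag{6}
$$

such that, along any sequence $\varepsilon\to0$, the processes can be realized on one probability space with

$$\mathbf 1\{t<T_*\}\,\|h_\varepsilon(t)-h(t)\|_{L^2}\to0\quad\text{in probability, for every }t.$$

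In particular the surface width converges. We first define $h$, and then give the proof in four steps.

*The limit equation —* Let $\|\cdot\|_m$ be the norm of the Sobolev space $\mathcal H^m$, and let $\langle\cdot\rangle$ denote expectation. Fix $T$. Constants may depend on $T$, $L$, $h_0$ and the rule. Put

$$S(t)=e^{-t\nabla^4},\qquad IF(t)=\int_0^tS(t-t')F(t')\,dt',\qquad Q(h,w)=\tfrac12\lambda(\nabla h,\nabla w),$$

and $\mathcal X=L^4(0,T;\mathcal H^{3/2})$, $\mathcal Y=L^{7/4}(0,T;\mathcal H^{-9/8})$. The operator $S(t)$ maps $\mathcal H^{-9/8}$ to $\mathcal H^{3/2}$ and to $\mathcal H^0$ with norms $Ct^{-21/32}$ and $Ct^{-9/32}$. Young's inequality and the product rule $\mathcal H^{-1/8}\cdot\mathcal H^{1/2}\subset\mathcal H^{-5/8}$ give

$$
\|IF\|_{\mathcal X}+\sup_t\|IF(t)\|_0\le C\|F\|_{\mathcal Y},\qquad \|Q(h,w)\|_{-9/8}\le C\|h\|_{7/8}\|w\|_{3/2}.\tag{7}
$$

The first constant tends to zero with the length of the time interval.

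Let $Z=I\eta$, which lies in $L^4(0,T;\mathcal H^{7/8})$. A superscript $M$ denotes truncation to wave vectors $|k|\le M$. Step 3 shows that

$$Y=\lim_{M\to\infty}I\big[Q(Z^M,Z^M)-\langle Q(Z^M,Z^M)\rangle\big]$$

exists in $\mathcal X$. By definition $h=Z+w$, where

$$
w=Sh_0+Y+I\big[\nu:\nabla^2(Z+w)+Q(2Z+w,w)\big].\tag{8}
$$

This is (5) with its infinite mean velocity subtracted. By (7) and the contraction principle, (8) has a unique solution up to the time $T_*$ at which its $\mathcal X$ norm diverges.

*Step 1: The exact equation —* In the moving frame the impacts $(y,t_0,\omega)$ are Poisson with intensity $\varepsilon^{-4}dy\,dt_0\,P(d\omega)$. Let $\kappa(x)=-\Phi_\omega[0]((x-y)/\varepsilon)$, periodized, be the change an impact would cause on a flat surface. Let $\kappa+\tilde\kappa$ be the change it actually causes. Denote by $Z_\varepsilon$ and $R_\varepsilon$ the integrals of $S(t-t_0)\kappa$ and $S(t-t_0)\tilde\kappa$ against the compensated Poisson measure.

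With $u=\varepsilon\nabla h(x+\varepsilon\,\cdot)$, define

$$\mathcal Lh=-\varepsilon^{-2}V'[0]u-\varepsilon^{-1}\gamma\cdot\nabla h,\qquad \mathcal N[h]=-\varepsilon^{-2}\big(V[u]-V[0]-V'[0]u\big).$$

The compensator of the jumps is $-\varepsilon^{-2}V[u]$. Hence $h_\varepsilon=Z_\varepsilon+R_\varepsilon+w_\varepsilon$, with

$$
w_\varepsilon=Sh_0+I\big(\mathcal Lh_\varepsilon+\mathcal N[h_\varepsilon]\big)-c_\varepsilon.\tag{9}
$$

Since $V$ is bounded and the impacts are finite in number, $w_\varepsilon\in\mathcal X$. We choose $c_\varepsilon(t)=\int_0^t\langle\mathcal N[Z_\varepsilon]\rangle dt'$, which is independent of $x$, and put $Y_\varepsilon=I\mathcal N[Z_\varepsilon]-c_\varepsilon$. Finally, let

$$Q_\varepsilon(h,w)=-\tfrac12V''[0]\big(\nabla h(x+\varepsilon\cdot),\nabla w(x+\varepsilon\cdot)\big),\qquad \mathcal E[h]=\mathcal N[h]-Q_\varepsilon(h,h).$$

For arbitrary $h,w$ and $0\le\beta\le\frac12$,

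$$\|\mathcal Lh-\nu:\nabla^2h\|_{-9/8}\le C\varepsilon^{1/8}\|h\|_1,\tag{10}$$

$$\|\mathcal N[h+w]-\mathcal N[h]\|_{L^1}\le C(\|h\|_1+\|w\|_1)\|w\|_1,\tag{11}$$

$$\|\mathcal E[h+w]-\mathcal E[h]\|_{L^1}\le C\varepsilon^\beta(\|h\|_1+\|w\|_1)^{1+\beta}\|w\|_{3/2},\tag{12}$$

$$\|Q_\varepsilon(h,w)-Q(h,w)\|_{-9/8}\le C\varepsilon^{1/8}\|h\|_1\|w\|_{3/2}.\tag{13}$$

For (10), write $V'[0]v=-\int\zeta\cdot v\,d\varrho$ with $\zeta\in L^2(\varrho)$. The symbol of $\mathcal L-\nu:\nabla^2$ is

$$\varepsilon^{-1}\int i\zeta\cdot k\,\big(e^{i\varepsilon k\cdot X}-1-i\varepsilon k\cdot X\big)d\varrho=O\big(|k|^2\min(1,\varepsilon|k|)\big).$$

For (11) and (12), apply Taylor's formula and (c), whose last two bounds allow the exponent $1/2$ to be replaced by $\beta$. Then integrate over $x$, using Hölder's inequality, $\int|\nabla h(x+\varepsilon\cdot)|_p^pdx=\|\nabla h\|_{L^p}^p$, and $\mathcal H^{1/2}\subset L^4$.

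For (13), first replace $\nabla w(x+\varepsilon X)$ by $\nabla w(x)$. This costs $C\varepsilon^{1/2}\|h\|_1\|w\|_{3/2}$ in $L^1\subset\mathcal H^{-9/8}$. What remains is $\nabla w$ times a Fourier multiplier applied to $\nabla h$. As for (10), this multiplier is $O(\min(1,\varepsilon|k|))$, so the product rule applies.

*Step 2: Moments —* By (a), both $\kappa$ and $\tilde\kappa$ are $O(\varepsilon^2)$ in $L^1$, $O(\varepsilon)$ in $L^2$, and $O(1)$ in $L^\infty$. For $m\ge0$, the smoothing bounds for $S$ from $L^1$ and $L^2$ give

$$\|S(t)\kappa\|_m+\|S(t)\tilde\kappa\|_m\le C\psi_m(t),\qquad \psi_m(t)=\varepsilon t^{-m/4}\min(1,\varepsilon t^{-1/4}).$$

We use the following inequality [13]. For $r\ge2$, the $r$th moment of a compensated Poisson integral of a predictable Hilbert-valued $G$ is at most $C_r\langle(\int\|G\|^2)^{r/2}+\int\|G\|^r\rangle$, the integrals being taken against the intensity.

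Here $\varepsilon^{-4}\int_0^T\psi_m^2$ is $O(1)$ for $m<1$, $O(l)$ for $m=1$, and $O(1/\varepsilon)$ for $m=3/2$. For $r>2$, $\varepsilon^{-4}\int_0^T\psi_m^r$ is bounded if $m\le1$ and $mr<4$. So, uniformly in $t\le T$,

$$
\begin{gathered}
\langle\|Z_\varepsilon\|_m^r\rangle\le C\quad(m<1,\ mr<4),\\
\langle\|Z_\varepsilon\|_1^r\rangle\le Cl^{r/2}\quad(r<4),\qquad \langle\|Z_\varepsilon\|_{3/2}^2\rangle\le C/\varepsilon .
\end{gathered}\tag{14}
$$

The same bounds hold for $R_\varepsilon$.

The dependence of the craters on the surface is negligible in the noise. Let $T_A\le T$ be the time at which the $\mathcal X$ norm of $w_\varepsilon$ reaches $A$, with $T_A=T$ if it does not. Let $R_\varepsilon^A$ be $R_\varepsilon$ with its integrand set to zero after $T_A$. It also satisfies (14). By (b), $\int dy\,P(d\omega)\|\tilde\kappa\|_{L^1}\le C\varepsilon^3\|h_\varepsilon\|_1$. Combine this with $\|\tilde\kappa\|_{L^1}^2\le C\varepsilon^2\|\tilde\kappa\|_{L^1}$ and $\|\tilde\kappa\|_{L^2}^2\le C\|\tilde\kappa\|_{L^1}$. The Itô isometry gives

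$$\langle\|R^A_\varepsilon(t)\|_m^2\rangle\le C\varepsilon\int_0^t\varepsilon^{-4}\psi_m(t-t')^2\,\big\langle\mathbf 1\{t'\le T_A\}\|h_\varepsilon(t')\|_1\big\rangle dt'.$$

For $m=0$ the kernel is at most $(t-t')^{-1/2}$, so $\langle\|R^A_\varepsilon(t)\|_0^2\rangle\le C_A\varepsilon l^{1/2}$. For $m=1$ we get $\int_0^T\langle\|R^A_\varepsilon\|_1^2\rangle dt\le C_A\varepsilon l^{3/2}$. Interpolating with (14) at $r=15/4$ yields

$$
\Big(\int_0^T\langle\|R^A_\varepsilon\|_1^{7/2}\rangle dt\Big)^{2/7}\le C_A\varepsilon^{1/25}.\tag{15}
$$

*Step 3: The noise and its square —* Put $2D_\varepsilon(k)=\int P(d\omega)|\hat\Phi_\omega[0](\varepsilon k)|^2$, which tends to $2D$. The Fourier coefficients of the compensated sum of the $\kappa$ are uncorrelated centered Lévy processes, with variance $2D_\varepsilon(k)t/L^2$ and jumps $O(\varepsilon^2)$. They converge jointly in law to the Brownian modes of $\int\eta\,dt$.

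By the extended Skorokhod coupling [14], we can realize the impact processes so that this convergence is almost sure. Then $Z_\varepsilon^M\to Z^M$ uniformly in time for each $M$. By (14) with $m=15/16$ and $r=4$, $Z_\varepsilon\to Z$ in probability, both in $L^4(0,T;\mathcal H^{7/8})$ and in $\mathcal H^0$ at fixed $t$. For $p\ne0$ we also have

$$
\big\langle Z_{\varepsilon,p}(t)\overline{Z_{\varepsilon,p}(t')}\big\rangle=\frac{D_\varepsilon(p)}{L^2|p|^4}\Big(e^{-|p|^4|t-t'|}-e^{-|p|^4(t+t')}\Big).\tag{16}
$$

To treat $Y_\varepsilon$, let $F$ be a centered field and $\Gamma_k(t)=\int_0^tF_k\,dt'$. If $\langle|\Gamma_k(t)-\Gamma_k(t')|^2\rangle\le b_k|t-t'|$, then

$$
\langle\|IF\|_{\mathcal X}^2\rangle+\sup_t\langle\|IF(t)\|_0^2\rangle\le C\sum_k(1+|k|)^3b_k.\tag{17}
$$

Indeed, the increment bound controls the mean square $\mathcal H^{1/4}(0,T)$ norm of $\Gamma_k$, and hence its $L^4(0,T)$ norm, by $Cb_k$. Moreover $(IF)_k=\Gamma_k-|k|^4e^{-|k|^4\cdot}*\Gamma_k$, and the convolution kernel has mass at most one. Summing over $k$ gives (17).

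We obtain the $b_k$ from the Poincaré inequality for Poisson processes [15]. It bounds the variance of a functional by the integral, against the intensity, of its mean square change when one impact is added. Adding an impact changes $Z_\varepsilon$ by $G=\mathbf 1\{t>t_0\}S(t-t_0)\kappa$. If part of the resulting change in $F(t)$ has root mean square $L^1$ norm at most $\Psi(t-t_0)$, then by the Minkowski and Young inequalities it contributes at most $C\varepsilon^{-4}(\int\Psi)^2$ to $b_k$.

For the centered part of $\mathcal E[Z_\varepsilon]$, (12) and (14) allow

$$\Psi=C\varepsilon^{1/2}\big(l^{3/4}+\psi_1^{3/2}\big)\psi_{3/2}.$$

Since $\int\psi_{3/2}\le C\varepsilon^2$ and $\int\psi_1^{3/2}\psi_{3/2}\le C\varepsilon^{7/2}$, we get $b_k\le C\varepsilon l^{3/2}$.

Next take the centered part of $Q_\varepsilon(Z_\varepsilon,Z_\varepsilon)-Q_\varepsilon(Z^M_\varepsilon,Z^M_\varepsilon)$. The terms quadratic in $G$ have $\Psi=C\psi_1^2$ and contribute $C\varepsilon^4l^2$. In the terms linear in $G$, the symbol of $Q_\varepsilon$ is $O(|p||q|)$, and $|G_q|\le C\varepsilon^2e^{-|q|^4(t-t_0)}$. Integration over the impact position makes different $q$ orthogonal. Using (16) and integrating over the times, these terms contribute at most

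$$
C\sum_{\substack{p+q=k,\ p,q\neq0\\ \max(|p|,|q|)>M}}\frac{1}{|p|^2|q|^2(|p|^4+|q|^4)}.\tag{18}
$$

Their total in (17) is $O(M^{-1}\ln M)$. Wick's theorem gives the same bound (18) for the Gaussian field $Z$, which proves that $Y$ exists.

We use these estimates for $|k|\le\varepsilon^{-1/10}$, where the sum in (17) is at most $C(\varepsilon^{1/2}l^{3/2}+M^{-1}\ln M)$. By (11) and (14), the remaining modes of $\mathcal N[Z_\varepsilon]$ have mean $\mathcal Y$ norm at most $C\varepsilon^{1/80}l$. For fixed $M$, the field $Q_\varepsilon(Z^M_\varepsilon,Z^M_\varepsilon)$ and its mean converge to their Gaussian counterparts. Letting $\varepsilon\to0$ and then $M\to\infty$, we conclude that $Y_\varepsilon\to Y$ in probability, in $\mathcal X$ and in $\mathcal H^0$ at fixed $t$.

We can now evaluate $c_\varepsilon$. By (12) and (14), $|\langle\mathcal E[Z_\varepsilon]\rangle|\le Cl^{3/4}$. The symbol of $Q_\varepsilon$ at $(p,-p)$ is $\frac12\lambda(p,p)+O(\varepsilon|p|^3)$, and $D_\varepsilon(p)=D+O(\varepsilon|p|)$. By Parseval's identity the modes $|p|>1/\varepsilon$ contribute $O(1)$. Thus (16) gives

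$$\int_0^t\langle Q_\varepsilon(Z_\varepsilon,Z_\varepsilon)\rangle dt'=\frac{Dt}{2L^2}\sum_{0<|p|\le1/\varepsilon}\frac{\lambda(p,p)}{|p|^4}+O(1),$$

and (6) follows.

*Step 4: Conclusion —* Equation (9) is (8) with $(Z,Y)$ replaced by $(Z_\varepsilon,Y_\varepsilon)$ and with an extra term $Ie$, where

$$
\begin{aligned}
e={}&(\mathcal L-\nu:\nabla^2)h_\varepsilon+\nu:\nabla^2R_\varepsilon+\mathcal N[h_\varepsilon]-\mathcal N[Z_\varepsilon+w_\varepsilon]\\
&+\mathcal E[Z_\varepsilon+w_\varepsilon]-\mathcal E[Z_\varepsilon]+(Q_\varepsilon-Q)(2Z_\varepsilon+w_\varepsilon,w_\varepsilon).
\end{aligned}
$$

Put $\Theta=1+\|Z_\varepsilon\|_1+\|R_\varepsilon\|_1+\|w_\varepsilon\|_1$. Estimates (10)–(13), with $\beta=1/8$, give

$$\|e\|_{-9/8}\le C\Theta\|R_\varepsilon\|_1+C\varepsilon^{1/8}\Theta^{9/8}(1+\|w_\varepsilon\|_{3/2}).$$

On $[0,T_A]$, the $L^{7/2}$ norm of $\Theta$ is $O(l^{1/2})$ in probability. Since $\frac27+\frac27=\frac98\cdot\frac27+\frac14=\frac47$, Hölder's inequality and (15) show that $e\to0$ in $\mathcal Y$ on $[0,T_A]$, in probability.

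Consider the event that $T<T_*$ and $\|w\|_{\mathcal X}<A-1$. On $[0,T_A]$ the difference $d=w_\varepsilon-w$ satisfies

$$d=o(1)+I\big[\nu:\nabla^2d+Q(2Z+w+w_\varepsilon,d)\big].$$

By (7), this linear operator has norm at most $1/2$ on time intervals whose length depends only on $A$ and $Z$. Iterating over these intervals gives $d\to0$ in $\mathcal X$ on $[0,T_A]$. Hence $T_A=T$ on this event, up to a probability tending to zero. Then (7) gives $\|d(T)\|_0\to0$, while $R_\varepsilon(T)\to0$ and $Z_\varepsilon(T)\to Z(T)$. Since $A$ and $T$ are arbitrary, Result 1 follows. ∎

*Result 2 —* For the rule (2) there is $\alpha_0>0$, independent of $\varepsilon$, with the following property. If $\alpha\le\alpha_0$, the probability that $T<T_*$ and that $|\nabla H|$ exceeds $p_0$ somewhere before time $T/\varepsilon^2$ tends to zero. Result 1 therefore holds for the unmodified Sigmund model, whatever is prescribed for shadowed surfaces.

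For the proof, rescale $\tau$ so that $K=1$. The impact density is then $O(\varepsilon^2)$, and the mean number of impacts is $O(\varepsilon^{-4})$. Put $\tau_0=\varepsilon^{-7/3}$ and $r_\varepsilon=\varepsilon^{-1/10}$. We work on $\{T<T_*\}$, discard events of vanishing probability, and bound the derivatives of $H$ of orders one to four.

*Distant past.* By (14) with $m=0$ and large $r$, and by (7), (9) and Step 4, we have $\|h_\varepsilon\|_0\le\varepsilon^{-1/12}$ whenever $\tau$ is a multiple of $\tau_0$. Start from such a time, between $\tau_0$ and $2\tau_0$ in the past. The relaxed initial profile has derivatives at most $C\tau_0^{-1/2}\varepsilon^{-13/12}=C\varepsilon^{1/12}$. At earlier times we start from $h_0$, which contributes $O(\varepsilon)$.

*Old craters.* By (a), a crater of age $\tau\ge1$ at distance $|X|$ contributes at most $C\tau^{-3/4}\exp(-|X|/C\tau^{1/4})$. Sum this over ages in $[r_\varepsilon,2\tau_0]$. The sum has mean $O(\varepsilon^2\tau_0^{3/4})=O(\varepsilon^{1/4})$, and each term is $O(\varepsilon^{3/40})$. By the exponential formula for Poisson sums, it exceeds $\varepsilon^{1/20}$ with probability at most $C\exp(-\varepsilon^{-1/40})$. The bound is stable under unit shifts in space and time, so a union bound over a unit grid makes it uniform.

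*Young, distant craters.* There are fewer than $\varepsilon^{-5}$ impacts, and successive ones are at least $\varepsilon^5$ apart in time. Just before each impact, the first five derivatives of $H$ are thus bounded by a power of $1/\varepsilon$. By (2), the first four derivatives of each new crater are at most $\varepsilon^{-C}e^{-|X|/C}$. Craters younger than $r_\varepsilon$ and farther away than $r_\varepsilon$ therefore contribute $o(1)$ in total.

*Young, nearby craters.* The expected number of groups of four impacts within a space-time box of side $20r_\varepsilon$ is $O(\varepsilon^{-4}(\varepsilon^2r_\varepsilon^3)^3)=o(1)$, so there are none. Define the depth of a space-time point as the length of the longest backward chain of impacts starting from it, with steps at most $2r_\varepsilon$ in space and $r_\varepsilon$ in time. The depth is at most three.

We claim that, within distance $r_\varepsilon$ of a point of depth at most $j$, the derivatives of orders $1,\dots,4-j$ are at most $C\alpha+o(1)$. For $j=0$ this follows from the three previous bounds. For $j\ge1$ there are also at most three young nearby craters, each created at a point of depth at most $j-1$. Formula (2) loses one derivative, so by induction their derivatives up to order $4-j$ are at most $C\alpha+o(1)$. Relaxation increases these bounds by at most a constant factor. Taking $j=3$ gives $|\nabla H|\le C\alpha+o(1)$ everywhere, which is below $p_0$ for small $\alpha$. ∎

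The number $\alpha$ measures the depth of a crater relative to the cascade size. It stays fixed as $\varepsilon\to0$.

We now evaluate (4) when $\bar E$ is axially symmetric about the ion track, but otherwise arbitrary. For a flat surface at incidence $\theta$, let $v(\theta)$ be the normal erosion velocity and let $U(\theta)=\int_{z>0}\bar E$ be the part of the cascade lying outside the solid. Let $\Omega=\int E(X,0)dX$ be the volume removed by one ion. Primes denote $d/d\theta$.

*Result 3 —* For $0<\theta<\pi/2$ the matrices $\nu$ and $\lambda$ are diagonal, so that (5) is (1). The coefficients are $\gamma=(v',0)$, $2D=c\langle\Omega^2\rangle$, and

$$
\nu_x=sU'-\frac c2U'',\qquad \nu_y=-\frac{c^2}{2s}U',\qquad \lambda_x=-v-v'',\qquad \lambda_y=-v-\frac csv'.\tag{19}
$$

They obey the sum rules

$$
\nu_x=\nu_y+\tan\theta\;\nu_y',\qquad \lambda_x=\lambda_y+\tan\theta\;\lambda_y'.\tag{20}
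$$

To see this, note that a plane of slope $p$ meets the beam at an angle $\varphi(p)$ with $\cos\varphi=(c+sp_1)/\sqrt{1+|p|^2}$. Hence $\varphi=\theta-p_1+\frac{c}{2s}p_2^2+O(|p|^3)$. Expanding $V[p]=\sqrt{1+|p|^2}\,v(\varphi)$ gives $\gamma$ and $\lambda$. From (3),

$$\nu:B=\int\Big[s(BX)_1\bar E+\frac c2\,(X\cdot BX)\,\partial_z\bar E\Big]_{z=0}dX.$$

Differentiating the identity $\int_{z>p\cdot X}\bar E=U(\varphi(p))$ once and twice at $p=0$ gives

$$\int X_1\bar E=U',\qquad \int X_1^2\,\partial_z\bar E=-U'',\qquad \int X_2^2\,\partial_z\bar E=-\frac csU'.$$

The mixed moments vanish by symmetry. This proves (19), and (20) follows by differentiation. ∎

That $\lambda$ is determined by the angular dependence of the yield is well known [16]. The new point is that $\nu$ is likewise determined by one function, and obeys the same rule. For a spherical Gaussian, (19) reproduces the known coefficients [3,6,17]. We discuss the two possible signs of $\lambda_x\lambda_y$ separately.

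*Region $\lambda_x\lambda_y>0$ —* At normal incidence, (1) depends on the single coupling $g=\lambda^2D/|\nu|^3$, which does not contain $K$. This is why no property of the impacts had to be tuned in Result 1. For a spherical Gaussian of width $\sigma$ centered at depth $a$, the limit $\theta\to0$ of (19) gives $\nu=-a\langle\Omega\rangle/2$ and $\lambda=-a^2\langle\Omega\rangle/\sigma^2$. Therefore

$$g=\frac{4a}{\sigma^4}\,\frac{\langle\Omega^2\rangle}{\langle\Omega\rangle},$$

independently of flux and temperature. It is small when one ion removes a small fraction of the cascade volume. The simulations of Ref. [18] found logarithmic roughness for $g\lesssim10$ at accessible sizes, and KPZ scaling only at much larger $g$. This suggests that shot noise alone will not produce KPZ exponents on such scales.

*Region $\lambda_x\lambda_y<0$ —* Reference [3] assigned logarithmic roughness to this region, partly by analogy with the anisotropic KPZ equation [19]. Rost and Krug [20] then observed that the nonlinearity vanishes on plane waves with $\lambda_xk_x^2+\lambda_yk_y^2=0$. If $\nu_xk_x^2+\nu_yk_y^2<0$ in that direction, long waves of any amplitude are exact, exponentially growing solutions of the noiseless equation. Whether this happens was left to the values of the coefficients.

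The sum rules settle the question. Suppose $\nu_y\ne0$ and put $\Lambda=\lambda_y/\nu_y$. Then (20) gives

$$
\frac{\lambda_x}{\lambda_y}=\frac{\nu_x}{\nu_y}+\tan\theta\,\frac{\Lambda'}{\Lambda},\qquad \nu_xk_x^2+\nu_yk_y^2=-\nu_yk_x^2\tan\theta\,\frac{\Lambda'}{\Lambda},\tag{21}
$$

where the second identity holds along the cancellation direction.

*Result 4 —* (i) Consider a spherical cascade centered at distance $a>0$ along the track. Let $\phi$ be its one-dimensional marginal, with $\phi>0$ and $\dot\phi<0$ at $ac$, where dots denote derivatives in the argument. Long cancellation modes, when they exist, are unstable if and only if $\ln\phi$ has negative second derivative at $ac$.

(ii) Consider a Gaussian cascade with depth $a>0$, longitudinal width $\sigma$ and lateral width $\mu$, such that $a^2+\sigma^2\ge\mu^2$. Then $\nu_y<0$ and $\lambda_y<0$ at every angle, and long cancellation modes are unstable at every angle for which $\lambda_x\lambda_y<0$.

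For (i), we have $U=\int_{ac}^\infty\phi$ and $v=c\,\phi(ac)$. Then (19) gives $\nu_y=-ac^2\phi/2$ and $\Lambda=-2\dot\phi/\phi>0$. So $\Lambda'$ has the sign of the second derivative of $\ln\phi$, and (21) applies.

For (ii), set $\mu=1$ and put

$$\xi=(\sigma^2-1)c^2,\qquad \Sigma^2=1+\xi,\qquad b=ac/\Sigma .$$

Up to a common positive constant, $U=\int_b^\infty e^{-z^2/2}dz$ and $v=c\,e^{-b^2/2}/\Sigma$. From (19) and (20),

$$\nu_y=-\frac{ac^2e^{-b^2/2}}{2\Sigma^3},\qquad \frac{\nu_x}{\nu_y}=1+\tan^2\theta\;\frac{b^2+\xi-2}{1+\xi},$$

$$\Lambda=\frac{2(\xi+b^2)}{ac},\qquad \Lambda'=-\frac{2s}{ac^2}\Big[\xi+b^2\,\frac{1-\xi}{1+\xi}\Big].$$

We have $\xi+b^2=c^2(\sigma^2-1+a^2/\Sigma^2)>0$. This is clear for $\sigma\ge1$, and for $\sigma<1$ it follows from $\Sigma<1$ and the hypothesis. Hence $\Lambda>0$ and $\lambda_y<0$.

Suppose that $\Lambda'\ge0$. The bracket is at least $\xi+b^2>0$ when $\xi\le0$, and it is positive when $0<\xi\le1$. So $\xi>1$ and $b^2\ge\xi(1+\xi)/(\xi-1)>1$. Then $\nu_x/\nu_y>0$, and the first identity in (21) gives $\lambda_x/\lambda_y>0$. Consequently $\lambda_x\lambda_y<0$ forces $\Lambda'<0$, and the second identity gives the instability. ∎

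The hypothesis in (ii) says that the root mean square depth of the cascade is at least its lateral width. For no such cascade, and at no angle in this region, can the nonlinearity stabilize all long waves. Simulations find that unstable cancellation modes take over and form rotated ripples [20,21].

In summary, Eq. (1) is the exact low-flux limit of erosion by discrete impacts, for Sigmund's model with shallow craters and for every crater rule satisfying (a)–(c). The fine structure of the craters survives only in the coefficients (4) and in the mean velocity. By (6), the latter is

$$v_0-\frac{D(\lambda_x+\lambda_y)}{16\pi K}\ln K+o\Big(\frac{\ln K}{K}\Big).$$

The convergence holds on any fixed number of ripple wavelengths and growth times, up to $T_*$. We have not shown that $T_*=\infty$, and we do not determine the asymptotic exponents. As in [3], surface diffusion is linear and carries no thermal noise.

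The first sum rule in (20) has no free parameters. It can be tested by measuring linear growth rates along and across the beam as functions of $\theta$ at fixed flux. No axially symmetric cascade could account for a violation, which would thus be direct evidence for a mechanism beyond Sigmund's, such as mass redistribution.

---

[1] E. Chason *et al.*, Phys. Rev. Lett. **72**, 3040 (1994).

[2] E. A. Eklund, R. Bruinsma, J. Rudnick, and R. S. Williams, Phys. Rev. Lett. **67**, 1759 (1991).

[3] R. Cuerno and A.-L. Barabási, arXiv:cond-mat/9411083; Phys. Rev. Lett. **74**, 4746 (1995).

[4] P. Sigmund, Phys. Rev. **184**, 383 (1969); J. Mater. Sci. **8**, 1545 (1973).

[5] R. M. Bradley and J. M. E. Harper, J. Vac. Sci. Technol. A **6**, 2390 (1988).

[6] M. A. Makeev, R. Cuerno, and A.-L. Barabási, Nucl. Instrum. Methods B **197**, 185 (2002).

[7] M. Feix *et al.*, Phys. Rev. B **71**, 125407 (2005); B. Davidovitch, M. J. Aziz, and M. P. Brenner, Phys. Rev. B **76**, 205420 (2007).

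[8] S. A. Norris, M. P. Brenner, and M. J. Aziz, J. Phys.: Condens. Matter **21**, 224017 (2009); S. A. Norris *et al.*, Nat. Commun. **2**, 276 (2011).

[9] M. P. Harrison and R. M. Bradley, Phys. Rev. B **89**, 245401 (2014).

[10] R. Cuerno *et al.*, Phys. Rev. Lett. **75**, 4464 (1995); K. B. Lauritsen, R. Cuerno, and H. A. Makse, Phys. Rev. E **54**, 3577 (1996).

[11] M. Hairer and J. Quastel, Forum Math. Pi **6**, e3 (2018); F. Kong, H. Wang, and W. Xu, arXiv:2403.06191.

[12] G. Da Prato and A. Debussche, J. Funct. Anal. **196**, 180 (2002).

[13] C. Marinelli and M. Röckner, in *Séminaire de Probabilités XLVI* (Springer, 2014), p. 293.

[14] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. (Springer, 2002), Corollary 6.12. If measurable functions of random elements of Borel spaces converge in law in a Polish space, the elements can be realized so that the convergence is almost sure.

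[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 18.7.

[16] See, e.g., D. A. Pearson and R. M. Bradley, J. Phys.: Condens. Matter **27**, 015010 (2015).

[17] The 1994 preprint version of [3] omits the factor $n$ of (2), and with it the term $-v$ in both nonlinear coefficients.

[18] M. Nicoli, E. Vivo, and R. Cuerno, Phys. Rev. E **82**, 045202 (2010).

[19] D. E. Wolf, Phys. Rev. Lett. **67**, 1783 (1991).

[20] M. Rost and J. Krug, Phys. Rev. Lett. **75**, 3894 (1995).

[21] S. Park, B. Kahng, H. Jeong, and A.-L. Barabási, Phys. Rev. Lett. **83**, 3486 (1999). For $\sigma=\mu$, the instability in Result 4(ii) can also be read directly from the known coefficients.
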